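\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Quenched local limit theorem and optimal convergence rates for
ancestral lineages of logistic branching random walks}
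\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ancestral lineage of a stationary logistic branching random walk is a
random walk in a dynamic random environment. Birkner, Depperschmidt and
Schl\"uter proved that at high population density it obeys a quenched central
limit theorem. We prove, in every dimension, a quenched invariance principle, a
pointwise quenched local limit theorem and a quenched Berry--Esseen bound. The
rate in the last two results is $n^{-1/4+o(1)}$ for $d=1$ and $n^{-1/2+o(1)}$
for $d\ge2$. In the Berry--Esseen bound both exponents are optimal. The results
also hold in a regime of strong competition.

The proofs do not require the walk to be close to a homogeneous one. They
therefore apply to local walks in the time reversal of oriented percolation
throughout the supercritical phase. The main tool is a spectral gap for the
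transfer operator of the environment seen from the walk.
\end{abstract}

\section{Introduction}

In a spatial population with local regulation, the position of the ancestor of
a sampled individual performs a random walk whose environment is the population
itself, read backwards in time. This environment is not uniformly mixing, and
the walk is not elliptic, since it avoids empty sites. For the logistic
branching random walk of \cite{BD07} at high density, an annealed central limit
theorem (CLT) was proved in \cite{BCD16}, and a quenched CLT for the position at
time $n$ in \cite{BDS24}. Oswald \cite{Osw25} obtained the annealed CLT for the
branching annihilating random walk of \cite{BCC24}. These works use
regeneration times. Their construction needs the influence of the environment
on the walk to be weak in most of space-time.

Local results are available for the walk on the backbone of oriented
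percolation from \cite{BCDG13}. For that walk \cite{BBDS23,BBDS24} prove a
quenched local limit theorem in $\ell^1$, without a rate, and suggest that it
may extend to the framework of \cite{BCD16}.

Here we prove a quenched local limit theorem for the logistic model which is
uniform in space and has an explicit rate. We also determine the exponent of
convergence in the quenched CLT and prove its functional version. We use no
regeneration times and no assumption of weak influence.

Several of our tools have precedents. Transfer operators were applied to walks
in Markovian environments in \cite{DKL08,DL09}. Other non-perturbative
criteria, under different mixing or ellipticity hypotheses, are given in
\cite{BV16,ABBT24}. The passage from a spectral gap to annealed limit theorems
is the Nagaev--Guivarc'h method \cite{HH01}, and our Banach space is inspired by
Young's towers \cite{You98}. The control of quenched fluctuations by collisions
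of two walks goes back to \cite{BS02}. Exposing the environment site by site
and improving the resulting bound scale by scale follows
\cite{BCR16,Ste17,BBDS23,BBDS24}. For i.i.d.\ space-time environments in $d=1$,
fluctuations of the quenched mean of order $n^{1/4}$ are known, see
\cite{BRS06}.

\section{Models and main results}

Like \cite{BDS24}, we consider three models: the logistic branching random
walk, a walk in oriented percolation, and a general model which contains both.

We write $\norm{\cdot}$ for the sup-norm, $B_r(x)$ for the corresponding
lattice ball, $B_r=B_r(0)$, and $\norm{\cdot}_q$ for the norm of $L^q(\bP)$. A
set $S\subset\Z^d$, or a step distribution with support $S$, is
\emph{aperiodic} if $S-S$ generates $\Z^d$. Given a velocity $v$ and a positive
definite matrix $\Sigma$, let $g_n$ be the density of the normal law with mean
$nv$ and covariance $n\Sigma$. For a walk $X$ with quenched law $P_\eta$ put
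\[
\Delta_n=\sup_{a\in\R^d}\Bigl|P_\eta(X_n\le a)-\int_{x\le a}g_n(x)\,dx\Bigr|,
\qquad
\alpha_d=\begin{cases}1/4,&d=1,\\ 1/2,&d\ge2,\end{cases}
\]
where inequalities between vectors are coordinatewise.

\subsection{Logistic branching random walk}

Let $m>1$. Let $p$ and $\lambda$ be symmetric, translation invariant,
non-negative kernels of finite range on $\Z^d$, with $p$ stochastic and
aperiodic and $\lambda_{00}>0$. Put
\[
f(x;\zeta)=\zeta(x)\Bigl(m-\sum_z\lambda_{xz}\zeta(z)\Bigr)^+ .
\]
Given generation $\eta_n$, the numbers $\eta_{n+1}(x)$ are independent and
Poisson with means $\sum_yp_{yx}f(y;\eta_n)$. For a stationary version
$\eta=(\eta_n)_{n\in\Z}$, the ancestral lineage is the Markov chain with $X_0=0$
and
\[
P_\eta(X_{k+1}=y\mid X_k=x)
=\frac{p_{yx}f(y;\eta_{-k-1})}{\sum_zp_{zx}f(z;\eta_{-k-1})}.
\]
We use $p_{xy}$ when the denominator vanishes. A lineage started from an
occupied site never meets this case.

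\begin{assumption}[Parameter regimes]\label{ass:log}
One of the following holds.
\begin{enumerate}[(a)]
\item (High density.) $m\in(1,3)$, and $\sum_x\lambda_{0x}$ and
$\sum_{x\ne0}\lambda_{0x}/\lambda_{00}$ are sufficiently small.
\item (Strong competition.) $\lambda_{0x}=0$ for $x\neq0$,
$\lambda_{00}\ge m/2$, $1<m-\lambda_{00}<e^2$, and $p$ is uniform on a
sufficiently large ball.
\item $\sum_x\lambda_{0x}<m$, and $\eta$ is a non-zero stationary version which
is reflection invariant in law and satisfies Assumption~\ref{ass:A} below.
\end{enumerate}
In (a) and (b), $\eta$ is in its unique non-trivial extremal equilibrium
\cite{BD07,BCC24}.
\end{assumption}

Regime (a) is that of \cite[Theorem~2.2]{BDS24}. Regime (b) admits every $m>2$.
We shall see that both are special cases of (c).

\begin{theorem}[Quenched limit theorems]\label{thm:log}
Let $d\ge1$ and let Assumption~\ref{ass:log} hold. There is a positive definite
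matrix $\Sigma$ such that the following statements hold with $v=0$.
\begin{enumerate}[(i)]
\item For almost every $\eta$, the process
$((X_{\lfloor nt\rfloor}-ntv)/\sqrt n)_{0\le t\le1}$ converges in law under
$P_\eta$ to Brownian motion with covariance $\Sigma$.
\item For all $\varepsilon,D>0$ there is $C$ with
$\bP(\Delta_n>n^{-\alpha_d+\varepsilon})\le Cn^{-D}$.
\item There is a function $\Psi\ge0$ of the environment, with mean one and
finite moments of all orders, such that for all $\varepsilon,D>0$ there is $C$
with
\[
\bP\Bigl(\sup_{x\in\Z^d}\bigl|P_\eta(X_n=x)-\Psi(x,n)\,g_n(x)\bigr|
>n^{-d/2-\alpha_d+\varepsilon}\Bigr)\le Cn^{-D}.
\]
Here $\Psi(x,n)$ is $\Psi$ evaluated in the environment seen from $(x,-n)$.
\item The exponent in (ii) is optimal. There is $c>0$ such that for large $n$
we have $\Delta_n\ge cn^{-1/2}$ for every $\eta$, and if $d=1$ then
\[
\bE\bigl[(E_\eta X_n)^2\bigm|\eta_0(0)>0\bigr]\ge c\sqrt n,\qquad
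\bE\bigl[\Delta_n^2\bigm|\eta_0(0)>0\bigr]^{1/2}\ge \frac{c\,n^{-1/4}}{\log^2n}.
\]
\end{enumerate}
\end{theorem}

By the Borel--Cantelli lemma, the rates in (ii) and (iii) hold almost surely.

\begin{remark}
We do not verify Assumption~\ref{ass:A} at high density with $m\in[3,4)$. There
the fixed point of the logistic map is no longer linearly stable, and the
theorem is only conditional. Optimality is claimed for (ii), not for (iii).
\end{remark}

\subsection{Random walks in oriented percolation}

Let $\omega(x,n)$ be i.i.d.\ Bernoulli variables with parameter $\mathsf p$,
and call $(x,n)$ open if $\omega(x,n)=1$. Put $\eta_n(x)=1$ if an infinite path
of open sites, with spatial steps in $B_1$, leads from time $-\infty$ to
$(x,n)$, and $\eta_n(x)=0$ otherwise. Let $\mathsf p_c$ be the critical value.

Consider a walk with bounded steps. Its step distribution at time $n$ and site
$x$ is a fixed function of the values of $(\omega,\eta)$ in a bounded
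neighbourhood of $x$ at times $-n$ and $-n-1$. Let $\kappa_*$ be the step
distribution when all these values equal $1$.

\begin{theorem}[The whole supercritical phase]\label{thm:perc}
Let $d\ge1$ and $\mathsf p>\mathsf p_c$. If $\kappa_*$ is not supported in an
affine hyperplane, then statement (i) of Theorem~\ref{thm:log} holds for some
$v\in\R^d$ and some positive definite $\Sigma$. If $\kappa_*$ is aperiodic,
then (ii) and (iii) hold too.
\end{theorem}

The quenched CLT in \cite[Theorem~2.7]{BDS24} requires $\mathsf p$ close to
$1$, reflection symmetry, and closeness to a reference kernel on
$\{\eta=1\}$. Theorem~\ref{thm:perc} removes these three conditions. It also
covers the backbone walk of \cite{BBDS23,BBDS24}.

\subsection{General model}

From now on we index time as the walk does, so that $\xi_t$ stands for
$\eta_{-t}$. Let $\omega=(\omega_t(x))_{x\in\Z^d,t\in\Z}$ be an i.i.d.\ field
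with values in a Polish space, and let
$(\tau_{x,t}\omega)_s(y)=\omega_{t+s}(x+y)$. The environment
$\xi_t(x)=\xi_0(0)\circ\tau_{x,t}$ is a function of $\omega$ with values in a
countable set. For some $R\ge1$ and some measurable $\varphi$ it satisfies
\begin{equation}\label{eq:pca}
\xi_t(x)=\varphi\bigl((\xi_{t+1}(x+y))_{y\in B_R},\,\omega_t(x)\bigr).
\end{equation}
At time $t$ the walk moves from $x$ to $x+z$, $z\in B_R$, with probability
\[
\kappa_t(x,x+z)=K\bigl((\xi_t(x+y),\xi_{t+1}(x+y))_{y\in B_R};\,z\bigr),
\]
where $K$ is an arbitrary probability kernel. We write $P_\omega$ and
$E_\omega$ for the quenched law and expectation.

\begin{assumption}[Exponential locality]\label{ass:A}
There are $C_0,c_0>0$ such that for every $j\ge1$ some function $\xi^j_0(0)$ of
$(\omega_t(x):x\in B_j,\,0\le t<j)$ satisfies
$\bP(\xi^j_0(0)\ne\xi_0(0))\le C_0e^{-c_0j}$.
\end{assumption}

We put $\xi^j_t(x)=\xi^j_0(0)\circ\tau_{x,t}$. A space-time configuration is
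\emph{admissible} if each of its single-site transitions has positive
probability under \eqref{eq:pca}. Let
$\Lambda_T=B_{T^2}\times\{1,\dots,T-1\}$. A \emph{filling} of $\Lambda_T$ is an
admissible configuration that agrees with $\xi$ outside $\Lambda_T$. Given
$S\subset B_R$, a filling is a \emph{clearing} if the kernels computed from it
satisfy
\[
\kappa_t(x,x+z)>0\quad\text{for all }z\in S,\ x\in B_{RT},\ \sqrt T\le t\le T-\sqrt T .
\]

\begin{assumption}[Clearings can be inserted]\label{ass:B}
For some $S$ not contained in an affine hyperplane, the probability that
$\Lambda_T$ admits a clearing tends to $1$ as $T\to\infty$.
\end{assumption}

The assumption only asks that a clearing be possible. Its probability of
occurring may be arbitrarily small.

\begin{theorem}[General model]\label{thm:gen}
Let Assumptions~\ref{ass:A} and~\ref{ass:B} hold with $S$ aperiodic. Then
statements (i)--(iii) of Theorem~\ref{thm:log} hold for some $v\in\R^d$ and
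some positive definite $\Sigma$.
\end{theorem}

\paragraph{Outline and proof strategies}
Section~\ref{sec:gen} proves Theorem~\ref{thm:gen}. Section~\ref{sec:models}
constructs clearings for the two concrete models. It also proves the lower
bound in $d=1$, using fillings that transport all lineages in one direction.
Appendix~\ref{app} derives Assumption~\ref{ass:A} from the block constructions
of \cite{BCD16,Osw25}.

\section{The general model: Proof of Theorem~\ref{thm:gen}}\label{sec:gen}

The proof has four stages.
\begin{enumerate}
\item The transfer operator is quasi-compact by Assumption~\ref{ass:A} and has
a spectral gap by Assumption~\ref{ass:B}. This gives annealed estimates
(Sections~\ref{sec:op}--\ref{sec:ann}).
\item The difference of two walks is close to a non-degenerate martingale.
Hence collisions are rare and quenched expectations concentrate
(Sections~\ref{sec:two} and~\ref{sec:conc}).
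\item A self-improving estimate gives the heat kernel bound and (ii)
(Section~\ref{sec:hk}).
\item The quenched law forgets its starting point at a polynomial rate. A
second self-improving estimate then gives (iii)
(Sections~\ref{sec:mix} and~\ref{sec:llt}).
\end{enumerate}
We write $P_{s,t}(y,x)$ for the quenched probability of going from $y$ at time
$s$ to $x$ at time $t$, and $\pi_t(x)=P_{0,t}(0,x)$. The constants $c,C>0$ may
change from line to line.

\subsection{Transfer operators}\label{sec:op}

Let $\cF_I=\sigma(\omega_t:t\in I)$ and let $L^q_+=L^q(\cF_{[0,\infty)})$, with
complex scalars. A function has \emph{depth} $k$ if it is
$\cF_{[0,k)}$-measurable. Let $\Pi_k$ be the conditional expectation given
$\cF_{[0,k)}$, with $\Pi_0=0$.

For a function $w$ of the first $n$ steps with $|w|\le1$, put
$W_x=E_\omega[w(X);X_n=x]$ and
\[
\cL_{n,w}h=\sum_x\bE[hW_x\mid\cF_{[n,\infty)}]\circ\tau_{-x,-n},\qquad h\in L^1_+ .
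\]
Equivalently,
\begin{equation}\label{eq:dual}
\bE[\phi\,\cL_{n,w}h]=\bE\bigl[h\,E_\omega[w(X)\,\phi\circ\tau_{X_n,n}]\bigr]
\quad\text{for all }\phi\in L^\infty_+ .
\end{equation}
Thus $\cL_{n,w}$ is a contraction of $L^1_+$. Its norm on $L^2_+$ is at most
$|B_{Rn}|$. The Markov property gives
$\cL_{1,w'}\cL_{n,w}=\cL_{n+1,w\otimes w'}$. For $\theta\in\mathbb C^d$ let
$\cL_\theta=\sum_ze^{i\theta\cdot z}\cL_{1,\one\{X_1=z\}}$. Finally, put
$b=c_0/6$.

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $n\ge1$. The restriction of $\cL_{n,w}$ to $L^2(\cF_{[0,n)})$ is compact.
For $h$ in this space, $\cL_{n,w}h$ is a function of $\xi_0$, and
\[
\norm{(I-\Pi_j)\cL_{n,w}h}_2\le Cn^{2d}e^{-3bj}\norm h_2,\qquad j\ge0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:pca}, $W_x$ is a function of $\omega_0,\dots,\omega_{n-1}$ and of
$\xi_n$ on $B_{3Rn}$. The conditional expectation
$\bE[hW_x\mid\cF_{[n,\infty)}]$ is the integral of $hW_x$ over
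$\omega_0,\dots,\omega_{n-1}$, so it is a function of $\xi_n$. As a map of $h$
it is an integral operator with kernel $W_x$. Since $|W_x|\le1$, this operator
is Hilbert--Schmidt.

Replacing $\xi_n$ by $\xi_n^j$ changes the kernel by at most
$Cn^{d/2}e^{-3bj}$ in $L^2$. After the shift, the values of the modified
operator have depth $j$. Now sum over $x\in B_{Rn}$.
\end{proof}

\begin{proposition}[Quasi-compactness]\label{prop:qc}
There is a Banach space $\cB$, continuously embedded in $L^2_+$ and containing
the constants, on which every $\cL_\theta$ is bounded, such that
\begin{equation}\label{eq:intoB}
\norm{\cL_{n,w}h}_\cB\le Cn^{2d}\norm h_2\quad\text{for $h$ of depth $n\ge1$.}
\end{equation}
For real $\theta$, the essential spectral radius of $\cL_\theta$ on $\cB$ is at
most $e^{-b}$.
\end{proposition}

\begin{proof}
Call $\cL_{i,w}h$ an \emph{atom} if, for some $k>i\ge0$, the function $h$ has
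depth $k$ and $\norm h_2\le e^{bi-2bk}$. The $L^2$-norm of such an atom is at
most $Ck^de^{-bk}\le C$. Let $\cB$ consist of the sums $\sum_ja_ju_j$ of atoms
$u_j$ with $\sum_j|a_j|<\infty$. The norm is the infimum of $\sum_j|a_j|$ over
all representations. As a quotient of an $\ell^1$-space, $\cB$ is complete.

Using atoms with $i=0$ we obtain
\begin{equation}\label{eq:strong}
\norm h_\cB\le\sum_{j\ge1}e^{2bj}\norm{(\Pi_j-\Pi_{j-1})h}_2 .
\end{equation}
Together with Lemma~\ref{lem:smooth} this proves \eqref{eq:intoB}.

We claim that the set
\[
\mathcal K=\{\cL_{k,w}h:\ k\ge1,\ |w|\le1,\ h\text{ of depth }k,\ \norm h_2\le e^{-bk}\}
\]
is totally bounded in $\cB$. By \eqref{eq:intoB} it suffices to consider a
fixed $k$. Then $w$ ranges over a bounded subset of a finite-dimensional space,
so the set is totally bounded in $L^2$ by Lemma~\ref{lem:smooth}. By the same
lemma, the tails of the series \eqref{eq:strong} are uniformly small on this
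set. The claim follows.

Now apply $\cL_{1,w'}$, $|w'|\le1$, to an atom. If $i+1<k$, the result is
$e^{-b}$ times an atom. If $i+1=k$, it lies in $\mathcal K$. Hence
$\cL_{1,w'}$ maps the open unit ball into the sum of the ball of radius
$e^{-b}$ and the closed absolutely convex hull of $\mathcal K$, which is
compact. So $\cL_{1,w'}$ is bounded, and its measure of non-compactness is at
most $e^{-b}$. By Nussbaum's formula \cite{Nus70}, this measure bounds the
essential spectral radius.
\end{proof}

For real $\theta$, the spectrum of $\cL_\theta$ outside the disc of radius
$e^{-b}$ therefore consists of isolated eigenvalues of finite multiplicity.
Since $\cL_\theta$ contracts $L^1_+$, they have modulus at most one, and those
of modulus one have no Jordan blocks.

\subsection{The spectral gap}\label{sec:gap}

Let $\partial_T=(B_{T^2+2R}\times\{0,\dots,T\})\setminus\Lambda_T$. Let $\cO_T$
be generated by $\cF_{[T,\infty)}$ and the values of $\xi$ outside $\Lambda_T$.
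Define the overlap
\[
A_{L,t}=\sum_x\min_{y\in B_L}P_{0,t}(y,x).
\]
It is non-decreasing in $t$ and non-increasing in $L$.

If $S$ is aperiodic, some sumset $k_0S=S+\dots+S$ contains a translate of
$\{0,1\}^d$. Consequently
\begin{equation}\label{eq:sumset}
kS\text{ contains a ball of radius $ck$ for all large }k .
\end{equation}

\begin{lemma}\label{lem:fill}
The conditional law of $\xi|_{\Lambda_T}$ given $\cO_T$ depends only on
$\xi|_{\partial_T}$ and charges every filling. If $S$ is aperiodic, then for
each $L$
\[
\bP\bigl(\bE[A_{L,T}\mid\xi_0]>0\bigr)\to1\quad\text{as }T\to\infty .
\]
\end{lemma}

\begin{proof}
Condition on $\cF_{[T,\infty)}$. Consider a finite subset of $\{t<T\}$ which
contains $B_R(x)\times\{t+1\}$ whenever it contains $(x,t)$ and $t+1<T$. The
probability of a pattern on this set is the product of its single-site
transition probabilities. Such sets exhaust $\{t<T\}$. By martingale
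convergence, the conditional law in question is proportional to the product of
those factors that involve a site of $\Lambda_T$. These factors involve only
$\Lambda_T\cup\partial_T$, which proves the first claim.

At time $\lceil\sqrt T\rceil$, walks started in $B_L$ are in $B_{L+C\sqrt T}$.
In a clearing with $T$ large, \eqref{eq:sumset} lets them all reach a common
site in $\lfloor T/2\rfloor$ further steps. So $\bE[A_{L,T}\mid\cO_T]>0$
whenever a clearing exists. Since $\xi_0$ is $\cO_T$-measurable, the second
claim follows from Assumption~\ref{ass:B}.
\end{proof}

\begin{proposition}[Spectral gap]\label{prop:gap}
For $\theta\in[-\pi,\pi]^d\setminus\{0\}$, the operator $\cL_\theta$ has no
eigenvalue of modulus one. The only such eigenvalue of $\cL_0$ is $1$. It is
simple, with an eigenfunction $\psi\ge0$ which has mean one and is a function
of $\xi_0$.
\end{proposition}

\begin{proof}
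Since $\bE[\cL_0h]=\bE h$, the point $1$ is in the spectrum of $\cL_0$, and
hence is an eigenvalue.

Let $\cL_\theta h=\gamma h$ with $|\gamma|=1$ and $h\ne0$. Then
$\norm{h-\gamma^{-n}\cL^n_\theta\Pi_nh}_1\le\norm{h-\Pi_nh}_1\to0$. By
Lemma~\ref{lem:smooth}, $h$ is a function of $\xi_0$. Put $s=h/|h|$, with $s=0$
where $h=0$, and write $h_y=h\circ\tau_{y,0}$ and $s_y=s\circ\tau_{y,0}$. By
\eqref{eq:dual},
\[
\bE|h|=\gamma^{-n}\,\bE\Bigl[|h|\,s\sum_x\pi_n(x)\,e^{i\theta\cdot x}\,\bar s\circ\tau_{x,n}\Bigr].
\]
This is a case of equality in the triangle inequality. Shifting by $y$, we find
that almost surely
\[
s\circ\tau_{x,n}=\gamma^{-n}e^{i\theta\cdot(x-y)}s_y
\quad\text{whenever }h_y\neq0\text{ and }P_{0,n}(y,x)>0 .
\]
So on the event $\{hh_y\ne0,\ s_y\ne e^{i\theta\cdot y}s\}$, the walks from $0$
and $y$ almost surely cannot meet. This event is determined by $\xi_0$, so it
is null by Lemma~\ref{lem:fill}. Therefore
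\[
\bE[\bar hh_y]=e^{i\theta\cdot y}\,\bE|hh_y|\quad\text{for all }y .
\]
Spatial shifts are mixing. As $\norm y\to\infty$ the two expectations thus tend
to $|\bE h|^2$ and $(\bE|h|)^2>0$. Hence $e^{i\theta\cdot y}$ converges, which
forces $\theta=0$ and then $|\bE h|=\bE|h|$. So $h$ has constant phase and
non-zero mean. This gives $\gamma=1$ and a one-dimensional eigenspace.
\end{proof}

By analytic perturbation theory \cite[Chapter~VII]{Kat76}, for small $\theta_0$
and complex $\norm\theta\le\theta_0$ there are an eigenvalue $\gamma(\theta)$
and a projection $\mathcal P_\theta$, both analytic in $\theta$, with
$\mathcal P_0h=\psi\,\bE h$ and
\begin{equation}\label{eq:pert}
\norm{\cL_\theta^n-\gamma(\theta)^n\mathcal P_\theta}_\cB\le Ce^{-cn},\qquad
\log\gamma(\theta)=iv\cdot\theta-\tfrac12\theta\cdot\Sigma\theta+O(\norm\theta^3).
\end{equation}
Here $v=\bE[\psi E_\omega X_1]$. Differentiating $\bE[\cL^n_\theta\psi]$ shows
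that $\Sigma$ is the limit of $\mathrm{Cov}(X_n)/n$ under the measure
$\bE[\psi P_\omega(\cdot)]$. By upper semicontinuity of the spectral radius we
also have
\begin{equation}\label{eq:far}
\norm{\cL^n_\theta}_\cB\le Ce^{-cn}\quad\text{for }\theta\in[-\pi,\pi]^d,\ \norm\theta\ge\theta_0 .
\end{equation}
Put $M_n=E_\omega[X_n]-nv$ and $\psi_y=\psi\circ\tau_{y,0}$.

\begin{lemma}[Loss of memory]\label{lem:memory}
Fix $a>0$. Suppose that $h\in L^2_+$ satisfies $\norm h_2\le H$ and
$\norm{h-\Pi_jh}_1\le He^{-aj}$ for all $j\ge1$. Then for all integers
$n,s\ge0$
\begin{equation}\label{eq:memory}
\norm{\cL_0^nh-\psi\,\bE h}_1\le CHe^{-cn},\qquad
\norm{\bE[hM_n]}\le Cs\norm h_1+CHe^{-cs}.
\end{equation}
Moreover, let $T\ge2$ and $y\in\Z^d$. Let $q_u\ge0$, $u\in B_{RT}(y)$, be
functions of $\xi$ on $B_{3T^2}\times\{0,\dots,T\}$ with $\sum_uq_u\le1$. Then
\begin{equation}\label{eq:logT}
\Bigl\lVert\sum_u\bE[\psi_y\,q_u\,M_n\circ\tau_{u,T}]\Bigr\rVert\le C\log T
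\quad\text{for all }n .
\end{equation}
\end{lemma}

\begin{proof}
With $j=\lceil n/2\rceil$ write
\[
\cL_0^nh-\psi\,\bE h=\cL_0^n(h-\Pi_jh)+(\cL_0^{n-j}-\mathcal P_0)\cL_0^j\Pi_jh .
\]
The first bound follows from \eqref{eq:intoB} and \eqref{eq:pert}. Next,
$\bE[hM_n]=\sum_{t<n}\bE[(\cL_0^th-\psi\,\bE h)E_\omega X_1]$. We bound the
terms with $t<s$ by $C\norm h_1$ and use the first bound for the others.

The sum in \eqref{eq:logT} equals $\bE[hM_n]$ for
$h=\sum_u\bE[\psi_yq_u\mid\cF_{[T,\infty)}]\circ\tau_{-u,-T}$. We have
$\norm h_1\le1$ and $\norm h_2\le CT^d$. Comparing $\psi$ with $\cL_0^j1$ and
using Lemma~\ref{lem:smooth} gives
\begin{equation}\label{eq:psi}
\norm{\psi-\Pi_j\psi}_2\le Ce^{-cj}.
\end{equation}
Regard $q_u$ as a function of $\omega_0,\dots,\omega_{T-1}$ and $\xi_T$.
Replacing $\psi$ by $\Pi_j\psi$ and $\xi_T$ by $\xi_T^j$ shows that
$\norm{h-\Pi_jh}_1\le CT^{2d}e^{-cj}$. Now apply \eqref{eq:memory} with $s$ a
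large multiple of $\log T$.
\end{proof}

\subsection{Non-degeneracy and the annealed local limit theorem}\label{sec:ann}

Fix a unit vector $\mathbf e$ and let $V_n$ be the variance of
$\mathbf e\cdot X_n$ under $P_\omega$.

\begin{lemma}[The quenched variance is linear]\label{lem:var}
We have $\bE[\psi V_n]\ge cn$ for large $n$. In particular $\Sigma$ is positive
definite.
\end{lemma}

\begin{proof}
Choose $z,z'\in S$ with $\mathbf e\cdot(z-z')>0$. In a clearing the walk can
repeat either step from time $\sqrt T$ to time $T-\sqrt T$. For large $T$ it
can therefore reach, at time $T$, two sites $u,u'$ with
$\mathbf e\cdot(u-u')\ge cT$.

Choose finitely many values of $\xi|_{\partial_T}$ that admit a clearing, so
that the event $G$ of seeing one of them has $\bE[\psi\one_G]\ge1/2$. For each
value fix a clearing $\zeta$ and sites $u,u'$ as above. Put
\[
Y=\one_G\,\frac{\one\{\xi=\zeta\text{ on }\Lambda_T\}}{\bP(\xi=\zeta\text{ on }\Lambda_T\mid\cO_T)}
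\Bigl(\frac{\one\{X_T=u\}}{\pi_T(u)}-\frac{\one\{X_T=u'\}}{\pi_T(u')}\Bigr).
\]
This variable takes finitely many values, and $E_\omega Y=0$. The variables
$\psi$, $u$, $u'$ and $M_k\circ\tau_{x,T}$ are $\cO_T$-measurable. So for
$n\ge T$, by \eqref{eq:logT},
\begin{align*}
\bE\bigl[\psi E_\omega[Y\,\mathbf e\cdot X_n]\bigr]
&=\bE\bigl[\psi\one_G\,\mathbf e\cdot(u-u'+M_{n-T}\circ\tau_{u,T}-M_{n-T}\circ\tau_{u',T})\bigr]\\
&\ge cT/2-C\log T .
\end{align*}
Fix $T$ so that the right-hand side is at least $1$.

For $0\le j<\lfloor n/T\rfloor$, let $Y_j$ be $Y$ evaluated for the environment
and the path seen from $(X_{jT},jT)$. Under $P_\omega$ the $Y_j$ are bounded
martingale differences. Since $\cL_0\psi=\psi$, each of them satisfies
$\bE[\psi E_\omega[Y_j\,\mathbf e\cdot X_n]]\ge1$. By Cauchy--Schwarz,
\[
\lfloor n/T\rfloor\le\bE\Bigl[\psi\,\mathrm{Cov}_\omega\Bigl(\sum_jY_j,\ \mathbf e\cdot X_n\Bigr)\Bigr]
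\le C\sqrt n\,\bE[\psi V_n]^{1/2}.
\]
Finally, $\mathbf e\cdot\Sigma\mathbf e\ge\liminf_n\bE[\psi V_n]/n>0$, and
$\mathbf e$ was arbitrary.
\end{proof}

\begin{lemma}[Annealed estimates]\label{lem:ann}
Let $h$ have depth $r\ge1$, let $|h|\le1$ and $k\ge2r$. For real
$\norm\theta\le\theta_0$ we have, in $\cB$,
\begin{equation}\label{eq:fourier}
\cL^k_\theta h=\gamma(\theta)^{k-r}\bigl(\psi\,\bE h+O(r^{2d}\norm\theta)\bigr)+O(r^{2d}e^{-ck}).
\end{equation}
For all $x\in\Z^d$,
\begin{equation}\label{eq:allt}
\norm{\cL_{k,\one\{X_k=x\}}h-g_k(x)\,\psi\,\bE h}_2\le Cr^{2d}k^{-(d+1)/2}.
\end{equation}
For all $k\ge1$ and $u>0$,
\begin{equation}\label{eq:tail}
\bE\bigl[P_\omega(\norm{X_k-kv}>u\sqrt k)\bigr]\le Ce^{-cu}.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:pert} to $\cL_\theta^rh$. Its $\cB$-norm is $O(r^{2d})$ by
\eqref{eq:intoB}, and its mean is $\bE h+O(r\norm\theta)$. This gives
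\eqref{eq:fourier}. Since $\Sigma$ is positive definite, we may decrease
$\theta_0$ so that
\[
\bigl|\gamma(\theta)^{k-r}-e^{ikv\cdot\theta-k\theta\cdot\Sigma\theta/2}\bigr|
\le C(r\norm\theta+k\norm\theta^3)e^{-ck\norm\theta^2}.
\]
We insert this, \eqref{eq:fourier} and \eqref{eq:far} in the inversion formula
\[
\cL_{k,\one\{X_k=x\}}=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{-i\theta\cdot x}\cL_\theta^k\,d\theta
\]
and obtain \eqref{eq:allt}. Finally, \eqref{eq:pert} with imaginary $\theta$ of
norm $\theta_0/\sqrt k$ bounds the exponential moments of the coordinates of
$(X_k-kv)/\sqrt k$. This gives \eqref{eq:tail}.
\end{proof}

\subsection{Two walks in the same environment}\label{sec:two}

For quantities depending on $n$, write $Y\prec a$ if for all $\varepsilon,D>0$
we have $\bP(|Y|>n^\varepsilon a)\le n^{-D}$ for large $n$, uniformly in all
other indices. Such bounds are stable under sums and maxima over polynomially
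many indices. A quantity is \emph{negligible} if it is $\prec n^{-D}$ for every
$D$.

From now on $r=\lceil\log^2n\rceil$. By \eqref{eq:tail} and Markov's
inequality, the mass that $P_{s,s+t}(y,\cdot)$ puts at distance more than
$r\sqrt t$ from $y+tv$ is negligible. We refer to this as \emph{localisation}.

A hat denotes an object computed with $\xi^{r-R}$ in place of $\xi$. The
truncated kernel $\hat\kappa_t(x,\cdot)$ depends only on the noise in
$B_r(x)\times[t,t+r)$. Outside an event of negligible probability,
$\hat\kappa=\kappa$ throughout any given region of polynomial size.

\begin{lemma}[Collisions]\label{lem:coll}
$Z_n:=\sum_{t\le n}\sum_x\pi_t(x)^2\prec\sqrt n$.
\end{lemma}

\begin{proof}
Let $X$ and $X'$ be conditionally independent walks with kernels $\hat\kappa$.
Put $D_t=\mathbf e\cdot(X_t-X_t')$. Let $\cG_t$ be generated by $\cF_{[0,t+r)}$
and both paths up to time $t$. The noise from time $t+r$ on is independent of
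$\cG_t$.

Given $\cG_t$, each of the $O(r^d)$ weights $\hat P_{t,t+r}(X_t,y)$ is a
function of the first $r$ layers of this fresh noise. So
Lemma~\ref{lem:memory} applies to it with $a=1$ and $H=2e^r$. Undoing the
truncation after time $t+r$ costs a negligible deterministic error. The second
bound in \eqref{eq:memory}, with $s$ a large multiple of $r$, shows that the
martingale $U_t=\bE[D_{2n}\mid\cG_t]$ satisfies
\[
|U_t-D_t|\le Cr^{d+1},\qquad t\le 2n .
\]
Put $k=2r^{2d+3}$. Condition additionally on $\omega$, on $X'$, and on $X$ up
to time $t+k/2$. The first bound in \eqref{eq:memory} and Lemma~\ref{lem:var}
give
\[
\bE[(D_{t+k}-D_t)^2\mid\cG_t]\ge
\bE[\hat V_{k/2}\circ\tau_{X_{t+k/2},\,t+k/2}\mid\cG_t]
=\bE[\psi V_{k/2}]+o(1)\ge ck .
\]
Hence, for $t\le n$, the increment $U_{t+k}-U_t$ is bounded by $Ck$ and has
conditional variance at least $ck$.

If the walks meet during $[t,t+k)$, then $|U_t|\le C_1k$ for a constant $C_1$.
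The function $F(u)=\sqrt{k^2+u^2}$ is convex and $1$-Lipschitz, and
$F''(u)\ge c/k$ for $|u|\le Ck$. Therefore
\[
\bE[F(U_{t+k})-F(U_t)\mid\cG_t]\ge c\,\one\{|U_t|\le C_1k\}.
\]
Sum over $t=s,s+k,\dots$ up to $n$. The total increment of $U$ has conditional
$L^2$-norm at most $Ck\sqrt n$. So, given $\cG_s$, the expected number of
meetings during $[s,n]$ is at most $Ck^2\sqrt n$.

By successive conditioning, the $q$-th moment of the number of meetings during
$[0,n]$ is at most $q!\,(Ck^2\sqrt n)^q$. By Jensen's inequality the same bound
holds for $\bE\hat Z_n^q$.
\end{proof}

\subsection{Concentration and the invariance principle}\label{sec:conc}

For $\phi:\Z^d\to\mathbb C$ with $|\phi|\le1$ and for $s\ge1$ put
\[
\Gamma_s(y)=s^{-(d+1)/2}\inf_{|a|\le1}\ \sum_{w:\,\norm{w-y-sv}\le r^2\sqrt s}|\phi(w)-a| .
\]

\begin{lemma}[Concentration]\label{lem:conc}
Let $N\le n$ and $\mu_t=\mu_0P_{0,t}$. Suppose that $\mu_0$ and $\phi$ are
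deterministic, $|\mu_0|\le C$, $|\phi|\le1$, and one of them is supported in
$B_{n^2}$. Let $\sigma\ge n^{-C}$ be deterministic. Then
\[
\sum_{t<N}\sum_y\mu_t(y)^2\,\Gamma_{N-t}(y)^2\prec\sigma^2
\quad\text{implies}\quad \mu_N(\phi)-\bE\mu_N(\phi)\prec\sigma .
\]
If $\phi(x)=e^{i\theta\cdot x}$ with $\theta$ real and $\norm\theta\le\theta_0$,
the same holds with $\Gamma$ replaced by $\norm\theta$.
\end{lemma}

\begin{proof}
It suffices to treat $\hat\mu_N(\phi)$. Expose the variables $\omega_u(y)$,
$0\le u<N+r$, on which it depends one at a time, in order of increasing $u$.

Resampling $\omega_u(y)$ changes only the kernels in $B_r(y)\times(u-r,u]$. Put
$t=\max(u-r,0)$, $t'=\min(u+1,N)$ and $s=N-t$. Then $\hat\mu_t$ is known before
layer $u$ is exposed. The resampling changes $\hat\mu_N(\phi)$ by
\[
\sum_{x_0\in B_{Cr}(y)}\hat\mu_t(x_0)\,J(x_0),\qquad
J(x_0)=\sum_{x\in B_{Cr}(x_0)}h_x\,(\hat P_{t',N}\phi)(x).
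\]
Here $h_x$ is the change of $\hat P_{t,t'}(x_0,x)$, so that $\sum_xh_x=0$. In
particular $J(x_0)$ is unchanged when a constant is subtracted from $\phi$.

Let $\bE'$ denote expectation over the noise after time $u$. We claim that, up
to a negligible deterministic term,
\begin{equation}\label{eq:J}
|\bE'J(x_0)|\le r^C\,\Gamma_s(x_0).
\end{equation}
For $s\le8r$ this is immediate, because the sum defining $\Gamma_s(x_0)$ covers
$B_{Rs}(x_0)$. Otherwise $t'=u+1$ and $k=N-t'\ge s/2$. Seen from time $t'$,
each $h_x$ has depth $r$. We use \eqref{eq:allt}, the identity
$\sum_x\bE'h_x=0$ and the bound $|\nabla g_k|\le Ck^{-(d+1)/2}$ to get
\[
\Bigl|\sum_x\bE'[h_xP_{t',N}(x,w)]\Bigr|\le r^Cs^{-(d+1)/2}\quad\text{for all }w .
\]
Sites $w$ outside the range of the sum defining $\Gamma_s(x_0)$ contribute
negligibly by \eqref{eq:tail}. This proves \eqref{eq:J}.

For $\phi(x)=e^{i\theta\cdot x}$, the bound $r^C\norm\theta$ in \eqref{eq:J} is
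again immediate if $s\le8r$. For $s>8r$ it follows from \eqref{eq:fourier} and
$\sum_x\bE'h_x=0$.

So the martingale differences have predictable bounds. Up to a negligible term,
the squares of these bounds sum to at most
$r^C\sum_{t<N}\sum_x\hat\mu_t(x)^2\Gamma_{N-t}(x)^2$. Stop the martingale
before the sum of squares exceeds $n^\varepsilon\sigma^2$, and apply Azuma's
inequality.
\end{proof}

\begin{proof}[Proof of statement (i)]
Fix $u\in\mathbb Q^d$ and let $\theta=u/\sqrt n$. By Lemmas~\ref{lem:coll}
and~\ref{lem:conc}, $E_\omega e^{i\theta\cdot X_t}$ differs from its mean by a
quantity $\prec n^{-1/4}$, uniformly in $t\le n$. Combine this with
\eqref{eq:pert}, a union bound and the Borel--Cantelli lemma. Almost surely,
\[
\max_{y\in B_{Rn}}\ \max_{0\le s,t\le n}
\Bigl|\sum_xP_{s,s+t}(y,x)\,e^{iu\cdot(x-y-tv)/\sqrt n}-e^{-t\,u\cdot\Sigma u/(2n)}\Bigr|\to0 .
\]
The same argument applies to each fixed $u\in\R^d$. By Fubini's theorem, almost
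surely the convergence holds for Lebesgue-almost every $u$. This suffices for
L\'evy's continuity theorem.

The Markov property now gives convergence of the finite-dimensional
distributions. By the strong Markov property, the rescaled increment over $o(n)$
steps after any stopping time tends to zero in probability. Tightness follows
from Aldous' criterion \cite{Ald78}.
\end{proof}

\begin{remark}\label{rem:periodic}
This proof uses neither \eqref{eq:far} nor \eqref{eq:allt}. Aperiodicity enters
it only through the assertions of Proposition~\ref{prop:gap} about $\cL_0$.
\end{remark}

\subsection{Heat kernel bound and rate of convergence}\label{sec:hk}

Put $\Psi_t(x)=\sum_yP_{0,t}(y,x)$. By translation invariance,
$\bE\Psi_t(x)=1$.

\begin{proposition}\label{prop:hk}
Uniformly in $1\le t\le n$ and $x$, we have $\pi_t(x)\prec t^{-d/2}$ and
$\Psi_t(x)\prec1$.
\end{proposition}

\begin{proof}
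Fix $\varepsilon\in(0,1/4)$ and let $\ell=\lceil n^\varepsilon\rceil$. Suppose
that
\begin{equation}\label{eq:boot}
\pi_n(B_\ell(x))\prec\ell^dn^{-\alpha}.
\end{equation}
This is trivial for $\alpha=0$. We show that $\alpha$ can be replaced by
$\min(d/2,\alpha+\varepsilon/2)$. By covering, \eqref{eq:boot} gives
$\pi_t(B_L(x))\prec L^dn^{-\alpha}$ for $L\ge\ell$ and $n/2\le t\le n$.

Let $\phi$ be $1/\ell$-Lipschitz with
$\one_{B_\ell(x)}\le\phi\le\one_{B_{2\ell}(x)}$. Then
$\Gamma_s\prec\ell^d(\ell^2+s)^{-(d+1)/2}$. For $L=2^i\ell\le\sqrt{n/2}$ let
$I_L=(L^2/4,L^2]$, except that $I_\ell=[1,\ell^2]$.

If $s\in I_L$ and $\Gamma_s(y)\ne0$, then $\norm{x-y-sv}\le3r^2L$. Let $B$ be
the ball of radius $4r^2L$ around $x-L^2v$. By localisation, for such $y$ and
up to a negligible error,
\[
\pi_{n-s}(y)=\sum_{w\in B}\pi_{n-L^2}(w)\,P_{n-L^2,n-s}(w,y).
\]
Minkowski's inequality bounds the sum over $s\in I_L$ and $y$ of the squares of
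the right-hand side by
\[
\pi_{n-L^2}(B)^2\,\max_{w\in B}Z_{L^2}\circ\tau_{w,n-L^2}\prec L^{2d+1}n^{-2\alpha},
\]
where we used Lemma~\ref{lem:coll}. Hence
\[
\sum_{s\in I_L}\sum_y\pi_{n-s}(y)^2\,\Gamma_s(y)^2\prec\ell^{2d}n^{-2\alpha}L^{-1}.
\]
The remaining $s$ exceed $n/8$. By Lemma~\ref{lem:coll} they contribute
$\prec\ell^{2d}n^{-d-1/2}$. Also $\bE\pi_n(\phi)\le C\ell^dn^{-d/2}$ by
\eqref{eq:allt}. Lemma~\ref{lem:conc} now gives
$\pi_n(\phi)\prec\ell^d(n^{-d/2}+n^{-\alpha-\varepsilon/2})$, as claimed.

After finitely many steps \eqref{eq:boot} holds with $\alpha=d/2$. As
$\varepsilon$ is arbitrary, $\pi_n(x)\prec n^{-d/2}$. This extends to $t\le n$,
because the trivial bound suffices when $t$ is below a small power of $n$. The
bound on $\Psi_t$ follows by localisation.
\end{proof}

We shall repeatedly use the estimate
\begin{equation}\label{eq:sum}
n^{-1}\sum_{t=1}^nt^{-d/2}\prec n^{-2\alpha_d}.
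\end{equation}

\begin{proof}[Proof of statement (ii)]
For any $\phi$ with $|\phi|\le1$ we have $\Gamma_s\prec s^{-1/2}$. By
Proposition~\ref{prop:hk}, the sum in Lemma~\ref{lem:conc} is
\[
\prec\sum_{t<n}(t+1)^{-d/2}(n-t)^{-1}\prec n^{-2\alpha_d}.
\]
By \eqref{eq:allt} and \eqref{eq:tail},
$\sum_x|\bE\pi_n(x)-g_n(x)|\prec n^{-1/2}$. Take $\phi=\one\{x\le a\}$. Only
polynomially many of these functions differ on $B_{Rn}$, and replacing the sum
of $g_n$ by its integral costs $O(n^{-1/2})$.
\end{proof}

If $\phi$ is the indicator of a cube $Q$ of side $\ell\le\sqrt n$, then
$\Gamma_s\prec s^{-1/2}\min(1,\ell^ds^{-d/2})$. Counting the sites where
$\Gamma_s\neq0$, we get
\begin{equation}\label{eq:cube}
\sum_y\Gamma_s(y)^2\prec\ell^{2d}s^{-1}(\ell^2+s)^{-d/2}.
\end{equation}
In Lemma~\ref{lem:conc} we use \eqref{eq:cube} for $t\ge n/2$, and the
pointwise bound on $\Gamma_s$ together with \eqref{eq:sum} for $t<n/2$. This
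gives
\[
\pi_n(Q)-\bE\pi_n(Q)\prec\ell^dn^{-d/2}(\ell^{-d/2}+n^{-\alpha_d}).
\]
By \eqref{eq:allt}, moving the starting point by at most $n^{1/4}$ changes the
mean by $O(\ell^dn^{-d/2-1/4})$. By localisation, a partition of $\Z^d$ into
cubes of side $\ell\le n^{1/4}$ therefore satisfies
\begin{equation}\label{eq:box}
\sum_Q\ \max_{\norm y\le n^{1/4}}\bigl|P_{0,n}(y,Q)-\bE\pi_n(Q)\bigr|\prec\ell^{-1/2}.
\end{equation}

\subsection{Forgetting the starting point}\label{sec:mix}

We first bring walks to a bounded distance from one another through a sequence
of scales. Only then do we use a clearing.

\begin{lemma}\label{lem:doeblin}
There is $c_*>0$ with $\bE A_{L,L^9}\ge c_*$ for all large $L$.
\end{lemma}

\begin{proof}
Let $\ell_{j+1}=\ell_j^2$, $t_0=0$ and $t_{j+1}=\ell_{j+1}^4+t_j$. For a radius
$L_0$ to be chosen, put
\[
b_j(w)=\min_{y\in B_{\ell_j}}\frac{P_{0,t_j}(y,B_{L_0}(w))}{|B_{L_0}|},\qquad
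\beta_j=\bE\sum_wb_j(w).
\]
Partition $\Z^d$ into cubes $Q=B_{\ell_j}(x_Q)$ and let $n=\ell_{j+1}^4$. By
the Markov property,
\[
\sum_wb_{j+1}(w)\ge\sum_Q\Bigl(\min_{y\in B_{\ell_{j+1}}}P_{0,n}(y,Q)\Bigr)
\Bigl(\sum_wb_j(w)\Bigr)\circ\tau_{x_Q,n}.
\]
The last factor lies in $[0,1]$ and has mean $\beta_j$. By \eqref{eq:box} we
may replace the minimum by $\bE\pi_n(Q)$. For large $\ell_0$ this gives
$\beta_{j+1}\ge\beta_j-\ell_j^{-1/4}$, whatever $L_0$ is. Fix $\ell_0$ so that
also $\sum_j\ell_j^{-1/4}\le1/4$. Then fix $L_0$ so that $\beta_0\ge3/4$. Thus
$\beta_j\ge1/2$ for all $j$.

Let $\chi=\bE[A_{L_0,T}\mid\xi_0]$. By Lemma~\ref{lem:fill} and
\eqref{eq:pert}, we can choose $T$ and $c_1>0$ with
\[
\bP(\chi\le c_1)^{1/2}\sup_t\norm{\cL_0^t1}_2\le1/4 .
\]
Each site lies in $|B_{L_0}|$ of the balls $B_{L_0}(w)$. Hence
\[
A_{\ell_j,t_j+T}\ge\sum_wb_j(w)\,A_{L_0,T}\circ\tau_{w,t_j}.
\]
Since $\bE[b_j(w)\mid\cF_{[t_j,\infty)}]$ is a function of $\xi_{t_j}$, we may
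replace $A_{L_0,T}$ by $\chi$ when taking expectations. Moreover
$b_j(w)\le\pi_{t_j}(B_{L_0}(w))/|B_{L_0}|$. So \eqref{eq:dual} and
Cauchy--Schwarz give
\[
\bE\sum_wb_j(w)\,\one\{\chi\circ\tau_{w,t_j}\le c_1\}\le1/4 .
\]
It follows that $\bE A_{\ell_j,t_j+T}\ge c_1/4$. If $\ell_{j-1}<L\le\ell_j$ and
$L$ is large, then $t_j+T\le2L^8+T\le L^9$. The lemma follows by monotonicity.
\end{proof}

\begin{proposition}\label{prop:holder}
Let $\delta=1/200$. Uniformly in $x$ and $\norm y\le n^{1/5}$,
\[
P_{0,n}(y,x)-\pi_n(x)\prec n^{-d/2-\delta}.
\]
\end{proposition}

\begin{proof}
Let $\mu_t=\hat P_{0,t}(y,\cdot)-\hat\pi_t$, and write $|\cdot|_1$ for the
$\ell^1$-norm. Put $\ell=\lfloor n^{1/100}\rfloor$ and $k=(2\ell)^9$. Partition
$\Z^d$ into cubes $Q=B_\ell(x_Q)$.

For $n/4\le t\le n/2$ let $a_Q=\hat A_{2\ell,k}\circ\tau_{x_Q,t+r}$. As
$Rr\le\ell$, the laws $\hat P_{t,t+r+k}(w,\cdot)$, $w\in Q$, have a common part
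of mass $a_Q$. Therefore
\[
|\mu_{t+r+k}|_1\le\sum_Q(1-a_Q)\,|\mu_t|(Q)+\sum_Q|\mu_t(Q)| .
\]
The last sum is $\prec\ell^{-1/2}$ by \eqref{eq:box}.

The $a_Q$ are independent of $\mu_t$. They have mean at least $c_*/2$ by
Lemma~\ref{lem:doeblin}, and they split into $Ck^d$ families of independent
variables. By Proposition~\ref{prop:hk},
$\sum_Q|\mu_t|(Q)^2\prec\ell^dn^{-d/2}$. So Hoeffding's inequality gives
\[
\sum_Q(a_Q-\bE a_Q)\,|\mu_t|(Q)\prec k^d\ell^{d/2}n^{-d/4}\prec n^{-\delta}.
\]
Thus $(|\mu_{t+r+k}|_1-(1-c_*/2)|\mu_t|_1)^+\prec n^{-\delta}$. Iterating $r$
times from $t=\lceil n/4\rceil$ gives
$|\mu_{\lfloor n/2\rfloor}|_1\prec n^{-\delta}$. We conclude by applying
Proposition~\ref{prop:hk} to the remaining steps.
\end{proof}

\subsection{The local limit theorem}\label{sec:llt}

\begin{proof}[Proof of statement (iii)]
\emph{Step 1: a self-improving estimate.} Suppose that, uniformly in $x$,
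\begin{equation}\label{eq:hyp}
\pi_n(x)-g_n(x)\Psi_n(x)\prec n^{-d/2-\alpha}.
\end{equation}
This holds for $\alpha=0$ by Proposition~\ref{prop:hk}. Outside $B_{2Rn}$ the
left-hand side is deterministically $O(e^{-cn})$. Fix a small $\varepsilon>0$.
We show that $\alpha$ can be replaced by
$\min(\alpha+\varepsilon\delta,\ \alpha_d-\varepsilon/2)$.

Fix $x\in B_{2Rn}$ and put $\mu_t=\pi_t-g_n(x)\Psi_t$. Then
$\mu_t=\mu_0P_{0,t}$ with $\mu_0$ deterministic. Let $1\le s\le3n/4$ and
$\norm{x-y-sv}\le r^3\sqrt s$. Then
$g_{n-s}(y)-g_n(x)\prec n^{-d/2}\sqrt{s/n}$. So \eqref{eq:hyp} gives
\begin{equation}\label{eq:mu}
\mu_{n-s}(y)\prec n^{-d/2}\bigl(n^{-\alpha}+\sqrt{s/n}\bigr).
\end{equation}

Put $k=\lceil n^\varepsilon\rceil$, $N=n-k$ and $\ell=\lfloor k^{1/5}\rfloor$.
Let $Q$ be a cube of side $\ell$ within distance $r\sqrt k$ of $x-kv$. We apply
Lemma~\ref{lem:conc} with $\phi=\one_Q$. By \eqref{eq:cube}, \eqref{eq:mu} and
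\eqref{eq:sum}, the times $t=N-s\ge n/2$ contribute
\[
\prec\ell^{2d}n^{-d}\sum_{s\le n}\frac{n^{-2\alpha}+(s+k)/n}{s\,(\ell^2+s)^{d/2}}
\prec\ell^{2d}n^{-d}\bigl(\ell^{-d}n^{-2\alpha}+kn^{-2\alpha_d}\bigr).
\]
For $t<n/2$ we have $\Gamma_{N-t}\prec\ell^dn^{-(d+1)/2}$. The sum of
$\mu_t(y)^2$ over the support of $\Gamma_{N-t}$ is $\prec(t+1)^{-d/2}$ by
Proposition~\ref{prop:hk}. So these times contribute
$\prec\ell^{2d}n^{-d-2\alpha_d}$. By \eqref{eq:allt}, for $y\in Q$,
\[
\bE\mu_N(y)=\bE\pi_N(y)-g_n(x)\prec\sqrt k\,n^{-(d+1)/2}.
\]
Altogether
\begin{equation}\label{eq:muQ}
\ell^{-d}\mu_N(Q)\prec n^{-d/2}\bigl(\ell^{-1/2}n^{-\alpha}+\sqrt k\,n^{-\alpha_d}\bigr).
\end{equation}

Now write $\mu_n(x)=\sum_y\mu_N(y)P_{N,n}(y,x)$. By localisation, only
$\prec k^{d/2}\ell^{-d}$ cubes of the above kind matter. On each of them
$P_{N,n}(\cdot,x)$ is $\prec k^{-d/2}$, and its oscillation is
$\prec k^{-d/2-\delta}$ by Proposition~\ref{prop:holder}. With \eqref{eq:mu}
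and \eqref{eq:muQ} we obtain
\[
\mu_n(x)\prec n^{-d/2}\bigl(k^{-\delta}n^{-\alpha}+\sqrt k\,n^{-\alpha_d}\bigr).
\]
This is the claimed improvement. Finitely many iterations give
$\alpha=\alpha_d-\varepsilon/2$. As $\varepsilon$ is arbitrary, \eqref{eq:hyp}
holds with $\alpha=\alpha_d$.

\emph{Step 2: the prefactor.} Let $\Psi^{(n)}=\sum_yP_{-n,0}(y,0)$, so that
$\Psi_n(x)=\Psi^{(n)}\circ\tau_{x,n}$. For $n\le n'\le2n$ put
\[
\nu(y)=\sum_wP_{-n',-n}(w,y),\qquad
\phi(y)=g_n(-y)\,\one\{\norm{y+nv}\le r\sqrt n\}.
\]
We have $\Psi^{(n')}=\sum_y\nu(y)P_{-n,0}(y,0)$ and $\nu(y)\prec1$. So Step~1
and localisation give $\Psi^{(n')}-\nu(\phi)\Psi^{(n)}\prec n^{-\alpha_d}$.

Here $\bE\nu(\phi)=1+O(n^{-1/2})$. Also $\Gamma_s\prec s^{-1/2}n^{-d/2}$, and
$\Gamma_s$ is supported on $\prec n^{d/2}$ sites. Lemma~\ref{lem:conc} yields
$\nu(\phi)-1\prec n^{-\alpha_d}$. Hence
$\Psi^{(n')}-\Psi^{(n)}\prec n^{-\alpha_d}$.

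These variables are polynomially bounded, so the estimate passes to moments.
Summing over dyadic scales, we see that $\Psi^{(n)}$ converges in every $L^q$,
$q<\infty$. The limit $\Psi\ge0$ has mean one and satisfies
$\norm{\Psi-\Psi^{(n)}}_q\le C_{q,\varepsilon}n^{-\alpha_d+\varepsilon}$.
Finally,
\[
\Bigl\lVert\sup_xg_n(x)\,|\Psi-\Psi^{(n)}|\circ\tau_{x,n}\Bigr\rVert_q
\le\Bigl(\sum_xg_n(x)^q\Bigr)^{1/q}\norm{\Psi-\Psi^{(n)}}_q
\le Cn^{-\frac d2+\frac d{2q}-\alpha_d+\varepsilon}.
\]
Markov's inequality with $q$ large, together with Step~1, completes the proof.
\end{proof}

\section{The concrete models: Proofs of Theorems~\ref{thm:log}
and~\ref{thm:perc}}\label{sec:models}

Both models need the following consequence of Assumption~\ref{ass:A}. Consider
a local property of $\xi_T$ which holds at a given site with positive
probability. Then, with probability tending to one,
\begin{equation}\label{eq:holes}
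\text{every ball of radius $T^{1/4}$ in $B_{T^2}$ contains a site with this property.}
\end{equation}
Indeed, replace $\xi$ by $\xi^j$ with $j=\lceil T^{1/8}\rceil$. Each ball then
offers $cT^{1/8}$ independent trials, and a union bound applies.

\subsection{Logistic branching random walk: statements (i)--(iii)}\label{sec:logclear}

Appendix~\ref{app} shows that Assumption~\ref{ass:A} holds in regimes (a) and
(b). In both regimes $\sum_x\lambda_{0x}<m$, and the equilibrium is reflection
invariant by uniqueness. So it suffices to treat regime (c).

Let $S$ be the support of $p_{0\,\cdot}$, and let $R$ be the sum of the ranges
of $p$ and $\lambda$. Call $x$ \emph{fertile} at time $t$ if $f(x;\xi_t)>0$. A
\emph{parent} of $(x,t)$ is a site of $x+S$ that is fertile at time $t+1$. A
configuration is admissible exactly when every occupied site has a parent.

Suppose that \eqref{eq:holes} holds for fertility. We modify $\xi$ in two
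steps.
\begin{enumerate}
\item Replace $\xi$ by $\min(\xi,1)$ on $\Lambda_T$.
\item For $t=T-1,\dots,1$ in turn, put one individual on each empty site of
$B_{T^2-2R}$ that has a parent.
\end{enumerate}
The first step preserves the set of occupied sites and keeps fertile sites
fertile. The second changes the competition only at sites of $B_{T^2-R}$. These
sites see no values above one, so they are fertile whenever they are occupied,
because $\sum_x\lambda_{0x}<m$. The result is therefore a filling.

By \eqref{eq:sumset} and \eqref{eq:holes}, from every site of
\begin{equation}\label{eq:ones}
B_{T^2-2RT}\times[1,\,T-CT^{1/4}]
\end{equation}
a path with steps in $S$ leads to a site that is fertile at time $T$. So the
filling is identically one on \eqref{eq:ones}, and it is a clearing.

Theorem~\ref{thm:gen} now gives (i)--(iii). By \eqref{eq:memory} we have
$v=\lim_n\bE[E_\omega X_n]/n$, which is zero by symmetry. \qed

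\subsection{Logistic branching random walk: statement (iv)}

The distribution function of the first coordinate of $X_n$ is constant on
$[0,1)$, while its Gaussian counterpart increases there by at least
$cn^{-1/2}$. Hence $\Delta_n\ge cn^{-1/2}$. From now on let $d=1$ and
$\rho=\max S$.

\emph{Step 1: two fillings.} Start from the filling of
Section~\ref{sec:logclear}. Let $T_1=\lceil\sqrt T\rceil$ and $J=B_{T^2-3RT}$.
For $T_1\le t\le T-T_1$, delete all individuals in $J$ except those at sites
\[
x\equiv\pm\rho t\pmod{2\rho+1}.
\]
Then, for $t=T_1-1,\dots,1$ in turn, delete the individuals in $J$ that are
left without a parent. By \eqref{eq:sumset}, a bounded number of steps from $S$
reaches every residue class. So these last deletions stop after boundedly many
layers, and layer $1$ is unchanged.

An individual retained at $x$ in the pattern has the parent $x\pm\rho$. An
individual just outside $J$ keeps the parent at distance $\rho$ on its side
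away from $J$. So we obtain two fillings $\zeta^\pm$. Inside the pattern the
step $\pm\rho$ is forced. Hence in $\zeta^\pm$ every walk from a site
$|y|\le T^2-5RT$ satisfies $\pm(X_T-y)\ge T/2$.

\emph{Step 2: a test variable.} Choose finitely many values of
$\xi|_{\partial_T}$ that admit such fillings, and fix $\zeta^\pm$ for each. For
large $T$ we can arrange that the event $G$ of seeing one of these values
satisfies $\norm\psi_2\,\bP(G^c)^{1/2}\le1/2$. Then $\bE[\psi_y\one_G]\ge1/2$
for all $y$. Put
\[
Y=\one_G\Bigl(\frac{\one\{\xi=\zeta^+\text{ on }\Lambda_T\}}{\bP(\xi=\zeta^+\text{ on }\Lambda_T\mid\cO_T)}
-\frac{\one\{\xi=\zeta^-\text{ on }\Lambda_T\}}{\bP(\xi=\zeta^-\text{ on }\Lambda_T\mid\cO_T)}\Bigr).
\]
This is a bounded local function of $\xi$ with $\bE[Y\mid\cO_T]=0$. Let $P^\pm$
be the transition probabilities in $\zeta^\pm$. For $k\ge T$,
\[
\bE[\psi_yY\,M_k\circ\tau_{y,0}]
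=\sum_u\bE\bigl[\psi_y\one_G\,(P^+_{0,T}-P^-_{0,T})(y,u)\,(u-y+M_{k-T}\circ\tau_{u,T})\bigr].
\]
The terms with $M_{k-T}$ contribute $O(\log T)$ by \eqref{eq:logT}. The terms
with $u-y$ contribute at least $T/2$ if $|y|\le T^2-5RT$. They contribute zero
if $|y|>T^2+2RT$, and $O(T)$ otherwise. So we can fix $T$ such that
\begin{equation}\label{eq:response}
\sum_{|y|\le2T^2}\bE[\psi_yY\,M_k\circ\tau_{y,0}]\ge1\quad\text{for all }k\ge T .
\end{equation}

\emph{Step 3: correlation with the quenched mean.} Let
$h=\one\{\xi_0^r(0)>0\}$ and $h_{t,u}=\cL_{t,\one\{X_t=u\}}h$. Let
$|x|\le\sqrt n$ and $n/3\le t\le2n/3$. Decomposing according to $X_t=x+y$ gives
\[
\bE[h\,(Y\circ\tau_{x,t})\,E_\omega X_n]
=\sum_y\bE\bigl[(h_{t,x+y}\circ\tau_{y,0})\,Y\,(x+y+M_{n-t}\circ\tau_{y,0})\bigr].
\]
By Lemma~\ref{lem:smooth}, $h_{t,u}$ is a function of $\xi_0$. Since
$\bE[Y\mid\cO_T]=0$, the constants $x+y$ drop out. So do all terms with
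$|y|>2T^2$, for which $M_{n-t}\circ\tau_{y,0}$ is $\cO_T$-measurable.

For the remaining $y$, consider
\[
\bigl(h_{t,x+y}-g_t(x)\,\psi\,\bE h\bigr)\,(Y\circ\tau_{-y,0}).
\]
Its $L^1$-norm is $O(r^2/n)$ by \eqref{eq:allt}. It satisfies the hypothesis of
Lemma~\ref{lem:memory} with $H=Cn^2$, by Lemma~\ref{lem:smooth},
\eqref{eq:psi} and Assumption~\ref{ass:A}. So \eqref{eq:memory} with $s=r$ and
\eqref{eq:response} give
\[
\bE[h\,(Y\circ\tau_{x,t})\,E_\omega X_n]\ge g_t(x)\,\bE h-Cr^3/n\ge cn^{-1/2}.
\]

Let $\Xi$ be the sum of $Y\circ\tau_{x,t}$ over these $(x,t)$. Translates of
$Y$ with disjoint supports are orthogonal, so $\bE\Xi^2\le Cn^{3/2}$. On the
other hand $\bE[h\,\Xi\,E_\omega X_n]\ge cn$. By Cauchy--Schwarz,
$\bE[h(E_\omega X_n)^2]\ge c\sqrt n$. Replacing $h$ by $\one\{\eta_0(0)>0\}$
costs a negligible error.

Finally, integrating the difference of the distribution functions and using
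localisation gives $|E_\omega X_n|\le2r\sqrt n\,\Delta_n$, up to a negligible
term. This yields the lower bound on $\Delta_n$. \qed

\subsection{Oriented percolation}

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
Let $\xi_t(x)=(\omega(x,-t),\eta_{-t}(x))$. For every
$\mathsf p>\mathsf p_c$, the probability that an open path of length $j$ but no
infinite one ends at the origin decays exponentially in $j$
\cite[Lemma~2.8]{BCD16}. This is Assumption~\ref{ass:A}.

Let $S$ be the support of $\kappa_*$, and suppose that \eqref{eq:holes} holds
for the property $\eta=1$. In the layers $t=T-1,\dots,2$, open all sites of
$B_{T^2/2}$ and recompute $\eta$. This only increases $\eta$, and only inside
$\Lambda_T$. In layer $1$, open exactly those sites of $B_{T^2}$ at which
$\eta$ was originally $1$. This restores $\eta$ in that layer, so we obtain a
filling. It equals $(1,1)$ on $B_{2RT}\times[2,T-CT^{1/4}]$, and hence is a
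clearing. If $S$ is aperiodic, Theorem~\ref{thm:gen} applies.

Otherwise $S-S$ generates a subgroup $\mathsf G$ of finite index. By
Remark~\ref{rem:periodic}, it suffices to show that an eigenfunction $h$ of
$\cL_0$ with eigenvalue of modulus one has constant phase $s$ on $\{h\ne0\}$.

In the above filling, the law of the first two steps is a local function of the
original $(\xi_0,\xi_1)$, and it does not depend on $T$. Let $\chi$ be the
lexicographically smallest possible displacement in these two steps. Apply
\eqref{eq:sumset} in the lattice $\mathsf G$. For large $T$ the walks from $0$
and $y$ can meet in the filling, provided that
\begin{equation}\label{eq:coset}
y+\chi\circ\tau_{y,0}-\chi\in\mathsf G .
\end{equation}
Every filling has positive conditional probability. As in the proof of
Proposition~\ref{prop:gap}, it follows that almost surely $s_y=s$ whenever
$hh_y\ne0$ and \eqref{eq:coset} holds.

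Suppose that $s$ is not constant on $\{h\neq0\}$. Then there are disjoint
subsets $I,I'$ of the unit circle and vectors $a,a'$ such that the events
$\{s\in I,\chi=a\}$ and $\{s\in I',\chi=a'\}$ have positive probability. Take a
distant $y\in a-a'+\mathsf G$. By mixing, the first event and the shift by $y$
of the second occur together with positive probability. This is a
contradiction.
\end{proof}

\appendix
\section{Exponential locality in regimes (a) and (b)}\label{app}

In regime (b) the fertile sites are those with exactly one individual. They
form the branching annihilating random walk of \cite{BCC24} with parameter
$m-\lambda_{00}$. The full configuration can be generated locally from this
process and one more independent uniform variable per site. So in regime (b) it
suffices to verify Assumption~\ref{ass:A} for the branching annihilating random
walk.

We use population time in this appendix. The block $(x,n)$ is
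$B_{L_{\rm s}}(L_{\rm s}x)\times(nL_{\rm t},(n+1)L_{\rm t}]$, and its
\emph{base} is $B_{2L_{\rm s}}(L_{\rm s}x)\times\{nL_{\rm t}\}$. We need the
block construction of \cite[Assumption~3.3 and Lemma~3.5]{BCD16}, restated in
\cite[Assumption~2.9 and Lemma~2.11]{BDS24}. It is verified in
\cite[Proposition~4.7]{BCD16} for regime (a) and in
\cite[Proposition~2.1]{Osw25} for regime (b).

Given $\varepsilon>0$, and provided that the competition is small enough,
respectively the ball is large enough, the construction supplies scales
$L_{\rm s}\ge R$ and $L_{\rm t}$. It also supplies notions of good
configurations on a base and of good noise for a block, with the following
properties.
\begin{enumerate}[(1)]
\item Suppose that block $(x,n)$ has good noise and that two solutions driven
by the same noise are good on its base. Then at time $(n+1)L_{\rm t}$ they
agree and are good on the bases of all blocks $(x',n+1)$ with
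$\norm{x'-x}\le1$. If they also agree on the base of $(x,n)$, they agree in the
whole block.
\item Some deterministic configuration is good on all bases.
\item The noise can be coupled with i.i.d.\ oriented site percolation on the
blocks, of parameter $1-\varepsilon$, in which open blocks have good noise. Call
a block \emph{wet} if an infinite open path from time $-\infty$ ends in it, and
\emph{dry} otherwise. The stationary process is good on the base of every wet
block.
\end{enumerate}

Start a second solution at time $-NL_{\rm t}$ from the configuration in (2).
Its value at $(0,0)$ depends only on the noise within distance $CN$ in the
past. So it suffices to show that this value differs from $\eta_0(0)$ with
probability at most $Ce^{-N}$.

By induction along open paths, the two solutions agree in every wet block of
level greater than $-N$. A disagreement at $(0,0)$ can be traced back to time
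$-NL_{\rm t}$ in steps of size at most $R$. It therefore produces a path of dry
blocks from $(0,-1)$, with steps of sup-norm one and diameter at least $N-2$.

For a dry block $z$, let $k(z)$ be the number of blocks in the longest open
path that ends in $z$. The event $\{k(z)=k\}$ depends only on the percolation
variables within distance $k$ of $z$. By \cite[Lemma~2.8]{BCD16} its
probability is at most $\varepsilon_1^{k+1}$, where $\varepsilon_1\to0$ as
$\varepsilon\to0$.

Consider the balls of radius $k(z)$ around the blocks $z$ of the path. Select
disjoint ones greedily, in order of decreasing radius. The selected balls, with
their radii doubled, cover the path. So among them there are distinct balls,
with centres $z_1,\dots,z_j$ and radii $k_1,\dots,k_j$, such that
\[
\norm{z_1-(0,-1)}\le2k_1,\qquad
\norm{z_{i+1}-z_i}\le2k_i+2k_{i+1}+1,\qquad
\sum_i(4k_i+1)\ge N-2 .
\]
For disjoint balls the events $\{k(z_i)=k_i\}$ are independent. Given the
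radii, there are at most $\prod_iC_d(k_i+1)^{2d}$ choices of centres. The
probability of a disagreement is thus at most
\[
e^{-(N-2)}\sum_{j\ge1}\Bigl(\sum_{k\ge0}C_d(k+1)^{2d}e^{4k+1}\varepsilon_1^{k+1}\Bigr)^j
\le Ce^{-N},
\]
provided that $\varepsilon$ is small in terms of $d$. This proves
Assumption~\ref{ass:A}. \qed

\end{document}
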